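# Duminy's theorem for interval semigroups in Hölder classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duminy's theorem implies that two attracting interval maps that are $C^2$-close to the identity act minimally. Shinohara showed that this fails in the $C^1$ topology. We show that it fails in $C^{1+\alpha}$ for every $\alpha<1/7$, and that the minimal set can be a Cantor set of arbitrarily small Hausdorff dimension. We also show that minimality does hold in $C^{1+\alpha}$ for every $\alpha>1/2$.

## 1. Introduction

Let $I=[0,1]$. Following [S1], let $\mathcal C$ be the set of pairs of continuous, strictly increasing maps $f,g:I\to I$ such that
$$f(0)=0,\qquad g(1)=1,\qquad f(x)<x\ \ (x>0),\qquad g(x)>x\ \ (x<1).$$
Let $\mathcal D\subset\mathcal C$ consist of the pairs of $C^1$ diffeomorphisms onto their images with $f'(0),g'(1)<1$. The semigroup generated by a pair in $\mathcal C$ has a unique minimal set $M=M(f,g)$. It is the closure of the orbit of $0$, and also of the orbit of $1$ [S1, Lemma 1].

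### Previous results

* **Duminy** (see [N, §3.3] and [BR, Theorem 2.2]): $M=I$ if $f,g$ are sufficiently close to the identity in $C^2$. The method extends to $C^{1+\mathrm{bv}}$.
* **Shinohara** [S1]: there are pairs in $\mathcal D$ arbitrarily $C^1$-close to the identity with $M\ne I$. That paper gives no Hölder bounds, and leaves open the topology and Hausdorff dimension of $M$.
* **Shinohara and Asaoka** [S2 and its appendix]: $M$ can be a Cantor set even when $f(I)$ and $g(I)$ overlap. These examples are far from the identity: they satisfy $f^2(1)<g(0)$, or have derivative less than $1/2$ somewhere.

I know of no earlier result deciding the question in $C^{1+\alpha}$ for any $0<\alpha<1$.

### New results

**Theorem A.** There is a constant $C$ such that, for every large odd integer $K$, there is a $C^\infty$ pair $(f_K,g_K)\in\mathcal D$ with the following properties.

1. Both maps $\varphi=f_K,g_K$ satisfy $|\varphi'-1|\le C/K$ and $|\varphi''|\le CK^6(\log K)^{14}$. Consequently $(f_K,g_K)\to(\mathrm{id},\mathrm{id})$ in $C^{1+\alpha}$ for every $\alpha<1/7$.
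2. $M(f_K,g_K)$ is a Cantor set of Hausdorff dimension at most $C/\log K$.
3. Arbitrarily $C^2$-close to $(f_K,g_K)$ there is a pair of polynomials in $\mathcal D$ having a $C^0$-neighbourhood in $\mathcal C$ on which $M\ne I$.

**Theorem B.** For every $\alpha\in(1/2,1]$ there is $\varepsilon>0$ such that $M(f,g)=I$ whenever $(f,g)\in\mathcal C$ and both maps are $\varepsilon$-close to the identity in $C^{1+\alpha}$.

Thus Duminy's theorem has a critical Hölder exponent, which lies in $[1/7,1/2]$. I do not determine its exact value.

From [S1] I take the plan of joining pairs of translations whose ratios run through a Farey sequence. The gates and barriers below play the roles of Shinohara's templates and connectors. The new ingredients are a common contraction commuting with integer translations, a non-return estimate, and a parameter exclusion. They give polynomial bounds on the size of the construction, and enough exact coincidences between words to bound the dimension.

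Theorem B uses the classical Stern–Brocot scheme for renormalizing pairs of maps. The exponent $1/2$ also occurs in the Denjoy-type theorem for $\mathbb Z^2$-actions in [DKN], which we do not use.

## 2. Gates

In §§2–5, $K$ is a sufficiently large odd integer, and $C,c$ denote positive absolute constants. Put
$$\kappa=1/K,\qquad s=\lceil(\log K)^2\rceil,\qquad Q=sK,\qquad S=\kappa Q^2=s^2K,\qquad D=10Q^2 .$$
Note that $e^{-s}$ is smaller than any fixed negative power of $K$.

Let $\psi$ be the time-$\kappa$ map of the vector field $-\sin(2\pi x)/(2\pi)$. It is odd, commutes with integer translations, and satisfies
$$\tan\pi\psi(x)=e^{-\kappa}\tan\pi x,\qquad |\psi(x)-x|\le\kappa/6,\qquad |\psi'-1|+|\psi''|\le C\kappa .$$
Let $\Lambda(t)=\{x:|\tan\pi x|<e^t\}$, and let $U_n(t)$ be its component containing the integer $n$. This component has radius at most $e^t$. A point at distance at least $d$ from $\mathbb Z+\frac12$ belongs to $\Lambda(\log(1/d))$. The tangent formula gives
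$$\psi(U_n(t))=U_n(t-\kappa),\qquad\text{and, for }t\ge0,\quad (\psi^k)'\le 2e^{2t-k\kappa}\ \text{ on }\Lambda(t).\tag{1}$$

We work on a long interval and rescale at the end. On most of it, each generator will be $\psi$ plus an integer. These integers must decrease as we move to the right.

For an integer $J\ge1$, fix a smooth nondecreasing function $\phi_J$ with $|\phi_J'|+|\phi_J''|\le C\kappa$ that equals $0$ on $(-\infty,\frac14]$, equals $\kappa x$ on $[\frac13,JK-\frac13]$, and equals $J$ on $[JK-\frac14,\infty)$.

**Lemma 1.** Let $1\le J\le4Q$, $L=JK$ and $G=(-\frac12,L+\frac12)$. There is a smooth function $\gamma:\mathbb R\to[0,J]$, equal to $0$ on $(-\infty,\frac14]$ and to $J$ on $[L,\infty)$, with $|\gamma'|+|\gamma''|\le C\kappa$, and there is a finite union $E$ of open intervals with
$$\Lambda(-S)\cap G\subset E\subset\Lambda(S)\cap G,$$
such that the maps $u=\psi-J$ and $v=\psi-\gamma$ have the following properties.

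(a) $v(x)<x$ for $x>0$. Moreover, $v(E)\subset E$ and $u(E)\cap G\subset E$.

(b) If $w$ is a word of length $m$ in $u,v$ and the orbit of $x$ along $w$ stays in $E$, then $w'(x)\le e^{3S-m\kappa}$.

*Proof.* Take a smooth $\chi:\mathbb R\to[0,1]$ supported in $[\frac12,L-\frac12]$, equal to $1$ on $[1,L-1]$, with $|\chi'|+|\chi''|\le C$. Put $\gamma=\phi_J+\theta\kappa\chi$, where $\theta\in[0,\frac12]$ is to be chosen. For every $\theta$, the derivatives of $u,v$ lie in $[\frac12,2]$, and
$$u(x)\le v(x)\le(1-c\kappa)x\qquad(\tfrac14\le x\le L+\tfrac12).$$
On $[\frac14,\frac13]$ this follows from $v\le\psi$. On the remaining interval it follows from $v(x)\le x+\kappa/6-\kappa\min(x,L-\frac13)$.

Since $v=\psi$ on $(-\infty,\frac14]$ and $v=u$ on $[L,\infty)$, we get $v(x)<x$ for all $x>0$. We also get an integer $n_0\in[K,CK\log K]$, independent of $\theta$, such that every word of length $n_0$ maps $G$ into $(-\infty,\frac14)$.

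*Choice of $\theta$.* Fix an integer $j\in[1,L]$ and a word $w$ of length at most $n_0$. The orbit of $j$ consists of integers independent of $\theta$ until $v$ is first applied at a point of $[1,L-1]$. If this never happens, then $w(j)\in\mathbb Z$. Otherwise
$$-\partial_\theta w(j)\ge\kappa2^{-n_0},$$
because all terms in the chain rule have the same sign.

Now $|w(j)|\le K^C$. So the set of $\theta$ for which $w(j)$ is within $8^{-n_0}$ of $\mathbb Z+\frac12$ has measure at most $K^C4^{-n_0}$. There are at most $L2^{n_0+1}$ pairs $(j,w)$. We can therefore fix $\theta$ outside all these sets.

The interval $w(U_j(-S))$ lies within $2^{n_0}e^{-S}$ of $w(j)$. Since $S/n_0\to\infty$, it is contained in $\Lambda(S)$. Define
$$E=U_0(S)\ \cup\bigcup_{1\le j\le L,\ 0\le|w|\le n_0}\Big(w(U_j(-S))\cap(\tfrac12,\infty)\Big).$$
This set satisfies the two stated inclusions.

*Proof of (a).* The map $v$ sends $U_0(S)$ into itself, and $u$ sends it outside $G$. If $x\in w(U_j(-S))$ and $x>\frac12$, then $|w|<n_0$. Hence $u(x)$ and $v(x)$ lie in $\Lambda(S)$, and each lies in $E$ provided it lies in $G$. Finally, $v(x)\in(0,x)\subset G$.

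*Proof of (b).* After $n_0$ steps the orbit is in $U_0(S)\cap(-\infty,\frac14)$. From then on only $v=\psi$ can be applied without leaving $E$. By (1),
$$w'(x)\le2^{n_0+1}e^{2S-(m-n_0)\kappa}\le e^{3S-m\kappa}.$$
This bound also holds when $m<n_0$. ∎

### A periodic invariant set

Let $T\ge250Q^2J$ be an integer. Put $W=3Q^2J$ and $n_*=\lfloor T/4\rfloor$, and define
$$F=U_{n_*}(1)\cup\bigcup_{n=-J}^{-1}U_n(S),\qquad 
Y=\Lambda(-S)\cup\Big(\big(E\cup\textstyle\bigcup_{k\ge0}u^k(F)\big)+T\mathbb Z\Big).$$
By (1), $u^k(F)\subset\Lambda(-S)$ for $k\ge2Q^2$. Thus $Y$ is a locally finite union of open intervals. Modulo $T$, it differs from $\Lambda(-S)$ only in the three disjoint intervals $(-W,-\frac12)$, $G$ and $(n_*-W,n_*+\frac12)$. In the first and third of these it is a union of intervals $U_n(t)$. Since $u(E)\subset E\cup F$, we obtain:

* **(Y1)** $\Lambda(-S)\subset Y\subset\Lambda(S)$, $\;Y\cap G=E$, and $u(Y)\subset Y$.
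* **(Y2)** $v$ maps $Y\cap(-W-\frac12,L+\frac12)$ into $Y$, and $Y$ misses $[-W-\frac34,-W-\frac14]$.

Call the points of $n_*+\frac14+T\mathbb Z$ *marked*.

* **(Y3)** If $z$ is marked, then $Y$ contains $z+[-\frac18,\frac18]$ and misses $z+\frac T2+[-\frac18,\frac18]$.

Indeed, $U_{n_*}(1)$ has radius $\arctan(e)/\pi>3/8$. The second interval stays at distance at least $1/8$ from $\mathbb Z$, in a region where $Y=\Lambda(-S)$.

## 3. One block for each Farey interval

Let $r=p/q>\tilde r=\tilde p/\tilde q$ be consecutive reduced fractions in $[0,1]$ with denominators at most $Q$. Recall that $r-\tilde r=1/(q\tilde q)$. Choose a multiple $H$ of $q\tilde q$ in $[1000Q^3,2000Q^3]$, and put
$$\mu=H(r-\tilde r),\qquad T=H/q,\qquad J=\lceil3Q/q\rceil\le4Q/q .$$
Then $\mu$ is an integer, $\mu\ge1000Q$, and $T\ge250Q^2J$. Section 2 provides $L,G,\gamma,u,v,W,Y$. A tilde denotes the corresponding objects for $\tilde q$.

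Put $\ell=(4D+2Q\mu)H$, and $x_i=(2D+2Qi)H$ for $1\le i\le\mu-J-\tilde J$. Define
$$b(x)=Hr-\gamma(x)-\sum_i\phi_1(x-x_i)-\big(\tilde J-\tilde\gamma(\ell-x)\big).$$
Thus $b=Hr$ for $x\le0$, and $b=H\tilde r$ for $x\ge\ell$.

Using a fixed cutoff function, let $\psi_0$ equal $\psi$ on $[-W-\frac14,\ell+\tilde W+\frac14]$ and the identity outside $[-W-\frac34,\ell+\tilde W+\frac34]$. The latter interval is the *core*. The *block* is the pair of diffeomorphisms of $\mathbb R$
$$g=\psi_0+b,\qquad f=g-H .$$
Both satisfy
$$|\varphi'-1|+|\varphi''|\le C\kappa,\qquad |\varphi(x)-x|\le H+1.\tag{2}$$

Call $G$ and $\ell-\tilde G$ the *gates*, and call the intervals $R_i=(x_i-\frac12,x_i+K+\frac12)$ the *ramps*. Since $Hr$ and $H$ are multiples of $T$, both generators equal $v$ modulo $T$ between $-W-\frac14$ and the first ramp. To the right of $G$ this is $u$. In the coordinate $\ell-x$, the other end of the block has the same description with tildes. We therefore check statements about the ends only on the left.

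**Lemma 2.** An orbit starting in a ramp meets no ramp and no gate at times $1,\dots,Q$.

*Proof.* By (2), it cannot reach a gate or a different ramp. Suppose that $k$ of its first $n\le Q$ steps use $f$. Up to an error of at most $s$, its displacement is $n\bar b-kH$ for some $\bar b\in[H\tilde r+\tilde J,\,Hr-J]$.

The fraction $k/n$ does not lie strictly between $\tilde r$ and $r$. If $k/n=r$, then $n\ge q$, so $kH-n\bar b\ge qJ\ge3Q$. If $k/n>r$, then
$$kH-n\bar b\ge H(k-nr)\ge H/q\ge3Q.$$
The case $k/n\le\tilde r$ is symmetric. Since $3Q-s>K+1$, the orbit is outside its initial ramp. ∎

We next define an invariant set. For $n\in\mathbb Z$, put $d=\min(n,\ell-n)/H$ and
$$\sigma(n)=\begin{cases}S,&d\le Q^2,\\ -S,&3Q^2\le d\le4Q^2,\\ -s/2,&d\ge5Q^2,\end{cases}$$
with affine interpolation in $d$ in between. Then $|\sigma(n)-\sigma(n')|\le\kappa$ whenever $|n-n'|\le H$.

Let $X_0$ be the union of the intervals $U_n(\sigma(n))$, where we intersect the interval with $Y$ if $n\le3Q^2H$, and with $\ell-\tilde Y$ if $n\ge\ell-3Q^2H$. Put
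$$X=X_0\cup\bigcup_i\ \bigcup_{1\le|w|\le Q}w(X_0\cap R_i),$$
where $w$ runs over words in $f,g$. This is a locally finite union of open intervals. It agrees with $Y$ for $x\le Q^2H$, and with $\ell-\tilde Y$ for $x\ge\ell-Q^2H$.

**Lemma 3.** We have $f(X)\cup g(X)\subset X\subset\Lambda(S)$. Both generators map $X\cap R_i$ into $\Lambda(s/4)$.

*Proof.* By Lemma 2, $X\cap R_i=\Lambda(-s/2)\cap R_i$. The generators send the integers in $R_i$ into $\frac1K\mathbb Z$. As $K$ is odd, this set is at distance $1/(2K)$ from $\mathbb Z+\frac12$. The images of $X\cap R_i$ therefore stay at distance at least $1/(2K)-2e^{-s/2}\ge1/(4K)$ from $\mathbb Z+\frac12$. So they lie in $\Lambda(s/4)$.

By Lemma 2, each of the next $Q-1$ steps is $\psi$ plus an integer. Since $s/4-(Q-1)\kappa<-s/2$, we get $w(X_0\cap R_i)\subset X_0$ when $|w|=Q$. We also get $X\subset\Lambda(S)$.

It remains to consider $x\in X_0$ outside the ramps. If $x<L+\frac12$, its images lie in $Y$ by periodicity and (Y2), and they lie in the region where $X=Y$. The right end is symmetric.

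Between the gates, a point $x\in U_n(\sigma(n))$ is sent into
$$U_{n'}(\sigma(n)-\kappa)\subset U_{n'}(\sigma(n')),\qquad |n'-n|\le H.$$
If $n'\le3Q^2H$, then $x\in Y$, either by definition or because $\sigma(n)=-S$. The step is then $u$ modulo $T$, so the image lies in $Y$ by (Y1). The condition at the right end is checked in the same way. ∎

## 4. Gluing the blocks

Rescale each block by its own factor $1/H$, and arrange the blocks from left to right in order of decreasing $r$.

Two consecutive blocks share a fraction $p/q\in(0,1)$. On their facing half-lines, both consist of the translations by $p/q$ and $p/q-1$, and both invariant sets have period $1/q$. Position the blocks so that their marked points agree modulo $1/q$ and the distance between their cores lies in $[10Q,10Q+1]$. Call the interval between the cores a *plateau*. The maps now fit together. We modify them on each plateau so that the invariant sets can be joined too.

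### The barrier

Use the coordinate $y=q(x-x_*)$, where $x_*$ is a marked point nearest the middle of the plateau. The plateau contains $\{|y|\le4Qq\}$, and the generators are $y+p$ and $y+p-q$.

Write $\|y\|=\operatorname{dist}(y,\mathbb Z)$ and $\eta=q/(16000Q^3)$. Let $Y_-$ and $Y_+$ be the $1$-periodic sets coming from the left and right blocks. By (Y3),
$$\{\|y\|\le\eta\}\subset Y_\pm\subset\{\|y\|\le\tfrac12-\eta\}.\tag{3}$$

Fix a smooth nondecreasing function $\rho$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Let $\xi_t$ be the flow of
$$\xi(y)=\rho(\|y\|/\eta)\,\frac{\sin4\pi y}{4\pi}.$$
This field is odd and $1$-periodic, vanishes near $\mathbb Z$, and is nondecreasing on $[-\frac18,\frac18]$. It satisfies $|\xi'|\le C$ and $|\xi''|\le C/\eta$. Put
$$\Xi=\xi_s,\qquad \beta=\Xi^{-1}\psi\,\Xi.$$

**Lemma 4.** Let $\|y\|\le\frac12-\eta$ and $m\ge1$. Then
$$\Xi(y)\in\Lambda(\kappa/2),\qquad \|\beta^m(y)\|<\eta,\qquad (\beta^m)'(y)\le e^{Cs-m\kappa}.$$
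If also $\|y\|\ge\eta$, then $(\beta^m)'(y)\le e^{-s/2-m\kappa}$.

*Proof.* For $\eta\le\|y\|\le\frac12-\eta$ we have $\tan2\pi\Xi(y)=e^s\tan2\pi y$. On this set it follows that
$$\big|\|\Xi(y)\|-\tfrac14\big|\le Ce^{-s}/\eta=o(\kappa),\qquad \Xi'(y)\le Ce^{-s}/\eta^2 .$$
By monotonicity, $\Xi$ maps $\{\|y\|\le\frac12-\eta\}$ into $\Lambda(\kappa/2)$, and $\Xi^{-1}$ maps $\Lambda(-\kappa/2)$ into $\{\|y\|<\eta\}$. With (1), this proves the first two assertions.

We have $\Xi'\le e^{Cs}$ everywhere, and $(\psi^m)'\le Ce^{-m\kappa}$ on $\Lambda(\kappa/2)$. Finally, $(\Xi^{-1})'(z)\le CK$ for $z\in\Lambda(-\kappa/2)$. Indeed, if $\|z\|\le\frac18$, the backward trajectory stays where $\xi'\ge0$, so the derivative is at most $1$. Otherwise it equals $\xi(\Xi^{-1}z)/\xi(z)$, and $|\xi(z)|\ge c\kappa$. Multiplying these bounds proves the derivative estimates. ∎

Using a fixed cutoff function, let $\psi_1$ equal $\psi$ for $|y|\le2q+\frac13$ and the identity for $|y|\ge2q+\frac23$. Precompose both generators with $\Xi^{-1}\psi_1\Xi$. Call $\{|y|<2q+\frac12\}$ the *barrier*.

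Join the invariant sets by using $Y_-$ for $y<\frac12$ and $Y_+$ for $y>\frac12$. Do this on every plateau, and again call the resulting global objects $f,g,X$.

By Lemma 4, $\Xi(Y_\pm)$ misses the two cutoff intervals. Also, $\Xi$ fixes the half-integers. So on $X$ the inserted map equals $\beta$ inside the barrier and the identity outside it.

A point of $X$ inside the barrier is sent into $\{\|y\|<\eta\}\subset Y_-\cap Y_+$. A point of $X$ outside the barriers is moved by the maps of its own block, and cannot cross $y=\frac12$ in one step. Hence
$$f(X)\cup g(X)\subset X.$$

Let $I_0$ be the interval from the point $0$ of the first block to the point $\ell$ of the last block. Each rescaled core has length at most $4D+2Q\mu+1$. There are at most $Q^2$ blocks, and $\sum\mu\le2000Q^3$ because $\sum(r-\tilde r)=1$. Therefore
$$|I_0|\le CQ^4.\tag{4}$$

In the first block $r=1$, so $f=v$ from $0$ up to the first ramp. Thus $f$ fixes the left endpoint of $I_0$ with derivative $e^{-\kappa}$, and by Lemma 1 it moves the other points of that stretch to the left. Everywhere else $f<\mathrm{id}$, because in block or plateau coordinates its translation part is at most $-1$ and the remaining displacement is less than $1$. The symmetric statements hold for $g$. So $(f,g)$ is a pair of class $\mathcal D$ on $I_0$. Both endpoints of $I_0$ belong to $X$.

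### Proof of Theorem A(1)

The map $\beta$ is far from the identity. A slowly varying conjugacy removes this defect.

On each plateau, put $t_n=s$ for $|n|\le5q$ and $t_n=0$ for $|n|\ge(Q+5)q$, with affine interpolation in between. Then $|t_n-t_{n'}|\le\kappa$ whenever $|n-n'|\le q$. Define $h=\xi_{t_n}$ on $n\le y\le n+1$, and let $h$ be the identity off the plateaus. Since $\xi$ vanishes near $\mathbb Z$, $h$ is a smooth diffeomorphism.

Let $\varphi$ be a generator, with translation part $j\in\{p,p-q\}$. On $[-3q,3q]$ we have
$$h\varphi h^{-1}=\psi_1+j.$$
On every other interval $[n,n+1]$ of the plateau,
$$h\varphi h^{-1}=\xi_{t_{n+j}-t_n}+j.$$
In the coordinate $y$, these maps have first derivative $1+O(\kappa)$ and second derivative $O(\kappa/\eta)$. In the coordinate $x$, the second derivative is $O(\kappa q/\eta)=O(\kappa Q^3)$. By (2), the same bounds hold on the rescaled cores.

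Let $(f_K,g_K)$ be $(hfh^{-1},hgh^{-1})$ with $I_0$ rescaled to $I$. By (4), both maps satisfy
$$|\varphi'-1|\le C\kappa,\qquad|\varphi''|\le C\kappa Q^7\le CK^6(\log K)^{14}.$$
By interpolation, the $\alpha$-Hölder seminorm of $\varphi'$ is at most $C\kappa Q^{7\alpha}$. This tends to $0$ when $\alpha<1/7$. Convergence in $C^0$ follows because each map fixes an endpoint. ∎

### Proof of Theorem A(3)

The closure of $X\cap I_0$ gives a set $P\subsetneq I$ that $f_K$ and $g_K$ map into itself. It is a finite union of nondegenerate closed intervals and contains $0$ and $1$.

Choose a smooth vector field, compactly supported in $(0,1)$, that points strictly into $P$ at each boundary point of $P$ in $(0,1)$. Postcompose both generators with its flow for a small positive time. The new pair maps $P$ into its interior relative to $I$. This condition is $C^0$-open in $\mathcal C$, and it implies $M\subset P$.

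Now approximate this pair in $C^2$ by polynomials, keeping $f(0)=0$ and $g(1)=1$. Both perturbations stay in $\mathcal D$, since $\mathcal D$ is $C^1$-open subject to these two equalities. ∎

## 5. The dimension of the minimal set

Hausdorff dimension is invariant under smooth conjugacy, so we work with $f,g,X$ before conjugation by $h$.

Consider a finite orbit segment in $X\cap I_0$. Classify each step by its starting point:

* a *gate*, *ramp* or *barrier* step starts in a region of that name;
* a *free* step starts elsewhere in a core, and is $\psi$ plus an integer in block coordinates;
* every remaining step is a *translation*.

The type is constant on each component of $X$. Each generator maps a component into a component, so all points of a component have the same sequence of types along a given word.

From now on we omit translations when listing and counting steps, attaching each one to the preceding step. Segments are assumed to start with a step that is not a translation.

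### Phases

On the stretch between a barrier (or an endpoint of $I_0$) and the nearest ramp, use the block coordinate, reflected if this is the right end of the block. Define the *phase* of a point of $X$ to be its nearest integer modulo $T$. The construction gives the following rules.

* Translations preserve the phase.
* A free step lowers the phase by $J$, except that at phases in $[-W,-1]$ it may preserve it.
* A gate step starts and ends at a phase in $[0,L]$, and does not increase it.
* Points with $\|y\|<\eta$ have phase $n_*$ and lie in $\Lambda(1)$. By Lemma 4, this applies to every orbit leaving the barrier.

We also have
$$L+DJ<n_*\le T/4.\tag{5}$$

Travel between the two gates of a block, or between a ramp and a gate or barrier, requires at least $D$ consecutive free steps. Travel from one core to another requires a barrier step.

### Episodes and links

Group the steps that are not free into *episodes* of three kinds:

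* a single ramp step;
* a maximal string of consecutive barrier steps;
* a maximal string of gate and free steps that begins and ends with a gate step and contains no $D$ consecutive free steps.

A barrier episode of length $m$ acts as $\beta^m$ plus an integer in the plateau coordinate.

A gate episode involves only one gate. If its phase dropped below $0$, then by (5) it could not return to $[0,L]$ in fewer than $D$ free steps. So the phase stays in $[0,L]$. Modulo $T$, the episode is therefore a word in $u,v$ whose orbit stays in $E$, and it contains at most $L/J=K$ letters $u$. In particular, Lemma 1(b) applies.

A *link* is a run of $n\ge0$ free steps followed by an episode of length $m\ge1$. Every segment decomposes into links and a final, possibly empty, free run.

**Lemma 5.** Every link except the first satisfies one of the following:

1. $n\ge D$;
2. its episode is a ramp step, and $n\ge Q$;
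3. its episode is a barrier episode starting where $\|y\|\ge\eta$.

*Proof.* Suppose $n<D$. If this episode or the preceding one is a ramp step, then both are, and Lemma 2 gives case 2. Otherwise both episodes occur at one gate or its adjacent barrier.

They cannot both be gate episodes, by maximality. A gate episode cannot follow a barrier episode, since by (5) the phase cannot fall from $n_*$ to $[0,L]$. So the present episode is a barrier episode.

If it follows a gate episode, its initial phase lies in $[-DJ,L]$. If it follows a barrier episode, then $n\ge1$ and its initial phase lies in $[n_*-DJ,n_*-J]$. In neither case is the phase $n_*$ modulo $T$. Hence $\|y\|\ge\eta$. ∎

### Weights

A free run following an episode starts in $\Lambda(t)$, where $t=S$, $s/4$ or $1$ for a gate, ramp or barrier episode respectively. By (1), its derivative is at most $2e^{2t}e^{-n\kappa}$. We charge the factor $2e^{2t}$ to the preceding episode.

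Accordingly, define the *weight* $\omega$ of a link as the product of three factors: $e^{-n\kappa}$, the derivative bound for its episode, and the factor $2e^{2t}$ for its episode. For the derivative bound, use Lemma 1(b), the constant $2$, or Lemma 4, according to the kind of episode. In case 3 of Lemma 5, use the stronger bound of Lemma 4.

Every link satisfies $\omega\le e^{6S-(n+m)\kappa}$. In case 2 we have $\omega=4e^{s/2-n\kappa}$, and in case 3 we have $\omega\le Ce^{-s/2-(n+m)\kappa}$. Since $D\kappa=10S$ and $Q\kappa=s$,
$$\omega\le e^{-(n+m)\kappa/4}\cdot\begin{cases}e^{-S}&\text{in case 1},\\ e^{-s/5}&\text{in cases 2 and 3}.\end{cases}\tag{6}$$

Suppose a segment starts in the component $V$, follows the word $w$, and ends with a free run of length $n'$. Then
$$|w(V)|\le 2e^{2S}\,|V|\,e^{-n'\kappa}\prod_{\text{links}}\omega.\tag{7}$$

### Counting

Given its initial component, a free run or an episode is determined as a map by its sequence of step types and one translation. There are at most $K^C$ possible translations, by (4) and $H\le2000Q^3$.

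Define the *code* of a segment to consist of its initial component, its sequence of step types, and these translations. The code determines $w|_V$. Its *size* is the number of steps, with translations omitted as before. There are finitely many codes of each size.

Let $\delta=C_1/\log K$, where $C_1$ is a large absolute constant. For large $K$,
$$Z:=\sum_{j\ge0}e^{-j\delta\kappa/4}\le K^2.$$
The type sequence of a gate link is specified by at most $K+2$ run lengths. That of any other link is specified by its kind and two run lengths. By (6), the sum of $\omega^\delta$ over all codes of links that start in a given component and satisfy Lemma 5 is at most
$$K^CZ^{K+2}e^{-\delta S}+K^CZ^2e^{-\delta s/5}<\tfrac12 .$$
Here we used $\delta S\ge K(\log K)^3$ and $\delta s\ge C_1\log K$.

The corresponding sums for the first link and the final free run are finite, and only finitely many components of $X$ meet $I_0$. Summing over the number of links, (7) gives
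$$\sum_{\text{codes}}|w(V)|^\delta<\infty.\tag{8}$$

### Proof of Theorem A(2)

Fix $k$. The points reached from the left endpoint of $I_0$ by codes of size less than $k$ form a finite set. Every other point of its orbit lies in $w(V)$ for some code of size exactly $k$: take the last $k$ steps.

Hence $M$ is covered by a finite set together with the finitely many intervals $\overline{w(V)}$ given by codes of size $k$. By (8), the sum of the $\delta$-th powers of their lengths tends to $0$ as $k\to\infty$. Thus $\dim_H M\le\delta<1$, and $M$ is totally disconnected.

Finally, $0$ is not isolated in $M(f_K,g_K)$, because $f_K^n(1)\to0$. The generators are continuous and injective, so no point of the orbit of $0$ is isolated. This orbit is dense in $M$, so $M$ is perfect. It is therefore a Cantor set. ∎

## 6. Proof of Theorem B

The notation in this section is independent of §§2–5. Fix $\alpha\in(1/2,1]$. We may assume that $\log f'$ and $\log g'$ have supremum norms and $\alpha$-Hölder seminorms at most $2\varepsilon$.

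### A tree of pairs

A *node* is a triple $(A,B,J)$, where $A,B$ are words in $f,g$ and $J=[x,y]$ is a nondegenerate interval, such that
$$A(x)=x,\qquad A<\mathrm{id}\text{ on }(x,y],\qquad B(y)=y,\qquad B>\mathrm{id}\text{ on }[x,y).$$
The root is $(f,g,I)$.

For any node, $AB(x)>x$ and $AB(y)<y$. Let $z_-\le z_+$ be the smallest and largest fixed points of $AB$ in $J$. The *left* and *right children* are the nodes
$$(A,AB,[x,z_-])\qquad\text{and}\qquad(AB,B,[z_+,y]).$$
Their intervals have disjoint interiors. Since $z_-=\lim(AB)^n(x)$ and $z_+=\lim(AB)^n(y)$, the endpoints of all intervals in the tree belong to $M$.

**Lemma 6.** Suppose $A',B'\ge0.8$ on $J$. If $M$ contains the interval of either child, then $J\subset M$.

*Proof.* We have $z_+\le AB(y)=A(y)$. So the right child contains $[A(y),y]$, whose iterates under $A$ cover $(x,y]$.

For $t\in[x,B(x)]$,
$$AB(t)-x\ge0.8\,(B(x)-x)+0.64\,(t-x)>t-x .$$
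So the left child contains $[x,B(x)]$, whose iterates under $B$ cover $[x,y)$. ∎

Let $q,q'$ denote the lengths of the words $A,B$.

**Lemma 7.** There is an infinite branch $(A_k,B_k,J_k)_{k\ge0}$ starting at the root such that
$$\sum_k(q_k+q_k')|J_k|^\alpha\le C_\alpha,$$
where $C_\alpha$ depends only on $\alpha$.

*Proof.* Assign the Farey interval $[0/1,1/1]$ to the root, and split at the mediant when passing to children. A node with word lengths $q,q'$ receives an interval $F=[p/q,p'/q']$ of length $1/(qq')$. Each irrational $\vartheta\in(0,1)$ determines a branch.

Consider the nodes with $|J|>4|F|$ that have no ancestor with this property. Their intervals $J$ have disjoint interiors, so their intervals $F$ have total length at most $1/4$. Thus, for $\vartheta$ outside a set of measure at most $1/4$, we have $|J_k|\le4/(q_kq_k')$ along the whole branch.

Since $\alpha>1/2$, we can choose $\delta>0$ with
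$$\tau:=\alpha-(1-\alpha)(1+\delta)-\delta>0.$$
For a small $c=c(\delta)>0$, the inequalities $|\vartheta-p/q|\ge cq^{-2-\delta}$ hold for all fractions $p/q$ on a set of measure greater than $1/2$. Choose $\vartheta$ with both properties.

At a node of its branch, let $a=\min(q,q')$ and $b=\max(q,q')$. Then $ca^{-2-\delta}\le1/(ab)$, so $b\le a^{1+\delta}/c$. The corresponding term of the series is at most
$$2b\,(4/(ab))^\alpha=O_\alpha(a^{-\tau-\delta}).$$

The next pair is $(a,a+b)$ or $(b,a+b)$. So each value of $a$ occurs $O_\alpha(a^\delta)$ times, and the distinct values of $a$ grow at least as fast as the Fibonacci numbers. The series is therefore bounded in terms of $\alpha$ alone. ∎

### Distortion along the branch

Put $\Delta_k=4\varepsilon(q_k+q_k')|J_k|^\alpha$. Take $\varepsilon$ so small that $\sum\Delta_k\le4\varepsilon C_\alpha\le10^{-3}$.

We claim that the $\alpha$-Hölder seminorms of $\log A_k'$ and $\log B_k'$ on $J_k$ are at most
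$$2\varepsilon q_k\,e^{\Delta_0+\dots+\Delta_{k-1}}\qquad\text{and}\qquad 2\varepsilon q_k'\,e^{\Delta_0+\dots+\Delta_{k-1}},$$
respectively. This holds for $k=0$. If it holds for $k$, the oscillations of these two functions on $J_k$ have sum at most $\Delta_k$. Each map has derivative at most $1$ at its fixed endpoint, so $A_k',B_k'\le e^{\Delta_k}$ on $J_k$. The inequality
$$[\log(A_kB_k)']_\alpha\le e^{\alpha\Delta_k}[\log A_k']_\alpha+[\log B_k']_\alpha$$
then proves the claim for $k+1$.

Write $J_k=[x_k,y_k]$, and put
$$a_k=-\log A_k'(x_k)\ge0,\qquad b_k=-\log B_k'(y_k)\ge0,\qquad m_k=a_k+b_k.$$
On $J_k$ we have
$$|\log A_k'+a_k|,\quad|\log B_k'+b_k|,\quad|\log(A_kB_k)'+m_k|\ \le\ \Delta_k.\tag{9}$$
Consequently,
$$\begin{aligned}|m_{k+1}-m_k-a_k|&\le\Delta_k&&\text{at a left move},\\ |m_{k+1}-m_k-b_k|&\le\Delta_k&&\text{at a right move}.\end{aligned}\tag{10}$$

**Lemma 8.** For some $k$, $m_k\ge1/10$.

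*Proof.* Suppose not. By (10), the sum of $a_k$ over the left moves is finite. Choose $z\in\bigcap J_k$, and set
$$d_k=z-A_k(z),\qquad e_k=B_k(z)-z,\qquad \Sigma_k=q_k'd_k+q_ke_k .$$
All $d_k,e_k$ are nonnegative, and $\Sigma_0=g(z)-f(z)>0$. By the mean value theorem and (9),
$$A_kB_k(z)-z=\lambda_ke_k-d_k,\qquad \exp(-a_k-\Delta_k)\le\lambda_k\le\exp(\Delta_k).$$

At a left move, $d_{k+1}=d_k$ and $e_{k+1}=\lambda_ke_k-d_k$. Hence
$$\Sigma_{k+1}=q_k'd_k+\lambda_kq_ke_k\ge\exp(-a_k-\Delta_k)\,\Sigma_k .$$
At a right move, $e_{k+1}=e_k$ and $d_k=d_{k+1}+\lambda_ke_k$. Hence
$$\Sigma_{k+1}=q_k'(d_{k+1}+e_k)+q_ke_k\ge\exp(-\Delta_k)\,\Sigma_k .$$
It follows that $\inf_k\Sigma_k>0$. But $\Sigma_k\le(q_k+q_k')|J_k|$, which tends to $0$ by Lemma 7. This is a contradiction. ∎

### Conclusion

Let $k$ be the first index with $m_k\ge1/10$. Since $m_0\le4\varepsilon$, we have $k\ge1$, and (10) gives $m_k\le0.201$.

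If $a_k\ge1/20$, take the left child of the $k$-th node. Otherwise $b_k\ge1/20$, and we take the right child. This child need not lie on the chosen branch. By (9), both of its maps have derivative in
$$[e^{-0.202},e^{-0.049}]\subset(0.8,1)$$
on its interval $J^*$.

These two maps are uniform contractions fixing opposite endpoints of $J^*$, and their images cover $J^*$. So the images of $J^*$ under words of length $n$ in these maps cover $J^*$, and their lengths tend to $0$. Their endpoints belong to $M$. Hence $J^*\subset M$.

By (9), Lemma 6 applies at each of the nodes $k,k-1,\dots,0$. Applying it successively gives $I\subset M$. ∎

## References

[BR] P. G. Barrientos and A. Raibekas, *Dynamics of iterated function systems on the circle close to rotations*, Ergodic Theory Dynam. Systems 35 (2015), 1345–1368; arXiv:1303.2521.

[DKN] B. Deroin, V. Kleptsyn and A. Navas, *Sur la dynamique unidimensionnelle en régularité intermédiaire*, Acta Math. 199 (2007), 199–262.

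[N] A. Navas, *Groups of Circle Diffeomorphisms*, University of Chicago Press, 2011; arXiv:math/0607481.

[S1] K. Shinohara, *On the minimality of semigroup actions on the interval which are $C^1$-close to the identity*, arXiv:1210.0112.

[S2] K. Shinohara, *Some examples of minimal Cantor sets for iterated function systems with overlap*, Tokyo J. Math. 37 (2014); arXiv:1304.5831.
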